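\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Sharp degree sequence conditions for a perfect matching in $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bowtell and Hyde showed that the vertex degree threshold $(\frac59+o(1))\binom n2$ for a perfect matching in a $3$-graph can be relaxed for one third of the vertices. We characterise, asymptotically, the vertex degree sequences that force a perfect matching. Among sequences lying between $\frac13\binom n2$ and $\frac59\binom n2$, the range they considered, we find the unique weakest sufficient one. For every $a\in(0,1]$ we also determine how far below the threshold $an$ of the vertices may lie; as $a\to0$, the degree they need tends to $\frac19\binom n2$. Finally, we prove an exact result which answers a question of Bowtell and Hyde.
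\end{abstract}

\maketitle

\section{Introduction}

A perfect matching in a $k$-uniform hypergraph, or $k$-graph, is a set of edges which partitions the vertex set. For $n\in k\mathbb N$, let $m_1(k,n)$ be the least minimum vertex degree that forces a perfect matching in a $k$-graph on $n$ vertices. H\`an, Person and Schacht \cite{hps} proved that $m_1(3,n)=(\frac59+o(1))\binom n2$. K\"uhn, Osthus and Treglown \cite{kot} and Khan \cite{khan} then showed that, for large $n$,
\[
m_1(3,n)=\binom{n-1}2-\binom{2n/3}2+1 .
\]
Following the proof of Feige's conjecture (see \cite{ms}), the threshold is now known for every $k$ and large $n$ \cite{hlwy}.

Less is known when many vertices lie below the threshold. For graphs, the theorems of P\'osa \cite{posa} and Chv\'atal \cite{chv} deal with this situation in terms of the \emph{degree sequence} $d_1\le\dots\le d_n$. P\'osa's theorem is an explicit lower bound on each $d_i$, while Chv\'atal's describes all the lower bounds that force a Hamilton cycle. Hypergraph analogues for pair degrees and codegrees are due to Sch\"ulke \cite{schulke} and Zhang \cite{zhang}. There are also Ore-type theorems for perfect matchings, but these require the vertices of low degree to span a complete hypergraph \cite{gkly} or to be pairwise non-adjacent \cite{wz}. For vertex degree sequences, the best result we know of is the following.

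\begin{thm}[Bowtell and Hyde \cite{bh}]\label{thm:bh}
Let $\gamma>0$, let $n\in3\mathbb N$ be sufficiently large and let $q\le(1-\sqrt{2/3})n$ be a positive integer. A $3$-graph on $n$ vertices has a perfect matching if
\[
d_i\ge\begin{cases}
(\frac13+\gamma)\binom n2+iq&\text{for } i\le q,\\
(\frac49+\gamma)\binom n2&\text{for } q<i\le n/3,\\
(\frac59+\gamma)\binom n2&\text{for } i>n/3 .
\end{cases}
\]
\end{thm}

Bowtell and Hyde asked whether more than $n/3$ vertices may lie below $\frac59\binom n2$, and whether a constant proportion may lie below $\frac13\binom n2$. They also asked whether it suffices that $2n/3$ vertices have degree at least $m_1(3,n)$ and the others have degree at least $\frac{2n^2}9-\frac{2n}3+1$. We answer all three questions in the affirmative, with best possible bounds.

Put $p(x):=2x(1-x)$ and $\sigma(x):=1-\frac83x+3x^2$. For $0\le x\le\frac16$ put
\begin{equation}\label{eq:h}
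h(x):=\tfrac19\left(3-2t^2-2r+3r^2\right),\qquad\text{where } t=1-3x \text{ and } r=2t-\sqrt{6t^2-2t}.
\end{equation}
Our bounds are given by the continuous non-decreasing function
\[
\mu(x):=\begin{cases}
\max\{h(x),p(x)\}&\text{if } 0\le x\le 1/6,\\
p(x)&\text{if } 1/6\le x\le 1/3,\\
4/9&\text{if } 1/3\le x\le 5/9,\\
\sigma(x)&\text{if } 5/9\le x\le 2/3,\\
5/9&\text{if } 2/3\le x\le1 .
\end{cases}
\]
Note that $\mu(0)=\frac19$. (Numerically, $p$ overtakes $h$ at $x\approx0.12$.)

\begin{thm}\label{thm:main}
Let $\gamma>0$ and let $n\in3\mathbb N$ be sufficiently large. If $H$ is a $3$-graph on $n$ vertices with
\[
d_i\ge\Big(\max\big\{\tfrac13,\mu(i/n)\big\}+\gamma\Big)\binom n2\qquad\text{for all } i\in[n],
\]
then $H$ contains a perfect matching.
\end{thm}

This implies Theorem~\ref{thm:bh} for every $q$. It allows $\frac{3-\sqrt3}6n\approx0.211n$ vertices at the level $\frac13$, with no step $iq$, and $5n/9$ vertices at or below the level $\frac49$. Only the top third of the vertices have to reach $\frac59$. We shall see that it is the weakest sufficient condition with values between $\frac13$ and $\frac59$. The next theorem goes below $\frac13$.

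\begin{thm}\label{thm:twostep}
Let $0<a\le1$ and $\gamma>0$, and let $n\in3\mathbb N$ be sufficiently large. Let $H$ be a $3$-graph on $n$ vertices in which all but at most $an$ vertices have degree at least $(\frac59+\gamma)\binom n2$. If $\delta_1(H)\ge(\mu(a)+\gamma)\binom n2$, then $H$ contains a perfect matching. For no $a$ can $\mu(a)$ be replaced by a smaller constant.
\end{thm}

These two theorems suggest that $d_i\ge(\mu(i/n)+\gamma)\binom n2$ should suffice. This is false, and so there is no weakest P\'osa-type strengthening of the theorem of H\`an, Person and Schacht (see Section~\ref{sec:ex3}). The general answer is instead of Chv\'atal type.

\begin{define}
A continuous non-decreasing function $g:[0,1]\to[0,1]$ is \emph{forcing} if, for every $\gamma>0$ and all sufficiently large $n\in3\mathbb N$, every $3$-graph on $n$ vertices with $d_i\ge(g(i/n)+\gamma)\binom n2$ for all $i$ has a perfect matching.

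A \emph{triple} is a vector $e=(e_1,e_2,e_3)$ with $0\le e_1\le e_2\le e_3$ and $e_1+e_2+e_3=1$. A \emph{profile} is a finitely supported probability distribution on triples with $\PP(e_1=0)>0$. Given a profile, let $Y$ be a uniformly random entry of a random triple, let $Y'$ be an independent copy of $Y$, and put
\[
F(y):=\PP(Y\le y),\qquad D(y):=\PP(y+Y+Y'\ge1).
\]
\end{define}

\begin{thm}\label{thm:char}
A continuous non-decreasing function $g:[0,1]\to[0,1]$ is forcing if and only if both of the following hold.
\begin{itemize}
\item[(S)] For every profile there is $y\ge0$ with $D(y)\le g(F(y))$.
\item[(P)] For every $0<x\le\frac12$, either $g(x)\ge p(x)$ or $g(1)\ge1-p(x)$.
\end{itemize}
\end{thm}

Thus a degree sequence condition is sufficient precisely when it excludes the space and parity barriers described below. That space and divisibility are the obstacles to perfect matchings in dense hypergraphs is a principle developed by Keevash and Mycroft \cite{km} and by Lang \cite{lang}. Theorem~\ref{thm:char} is an instance of it in which parity is the only divisibility obstacle that has to be checked.

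Our last result has no error term. The case $s=n/3$ answers the third question above.

\begin{thm}\label{thm:exact}
Let $n\in3\mathbb N$ be sufficiently large, let $2n/9\le s\le n/3$, and let $j$ be the largest odd integer with $j\le s$ and $j<n/3$. Let $H$ be a $3$-graph on $n$ vertices in which all but at most $s$ vertices have degree at least $m_1(3,n)$. If $\delta_1(H)>(j-1)(n-j)$, then $H$ contains a perfect matching. Neither degree bound can be lowered.
\end{thm}

\subsection{Extremal example 1: space barriers}\label{sec:ex1}
Fix a profile. Split $n$ vertices into $3$-sets and give these the triples of the profile as vertex weights, in the correct proportions up to rounding. Change one positive weight to $0$, and let the edges be all $3$-sets of weight at least $1$. The total weight is less than $n/3$, so there is no perfect matching. A vertex of weight $y$ has degree $(D(y)+o(1))\binom n2$, and $(F(y)+o(1))n$ vertices have weight at most $y$. Hence (S) is necessary in Theorem~\ref{thm:char}.

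For $\frac13\le x<\frac23$, take $(0,0,1)$ with probability $3x-1$ and $(0,\frac12,\frac12)$ otherwise. Then $F(0)=x$, $D(0)=\sigma(x)$ and $D(\frac12)=1-x^2>\frac59$.

\subsection{Extremal example 2: parity barriers}\label{sec:ex2}
Let $V=A\,\dot\cup\,B$ with $|A|=i\le n/2$ odd, and let the edges be the $3$-sets that meet $A$ in an even number of vertices. (This example appears in \cite{bh} with $i\approx n/3$.) There is no perfect matching. The vertices of $A$ have degree $(i-1)(n-i)$, and those of $B$ have degree $\binom{n-1}2-i(n-i-1)$. For $i\sim xn$ these are $(p(x)+o(1))\binom n2$ and $(1-p(x)+o(1))\binom n2$, so (P) is necessary. Note that $1-p(x)>\frac59$ when $x<\frac13$.

If $i<n/3$ then the vertices of $B$ have degree at least $m_1(3,n)$. So $i=j$ shows that the bound on $\delta_1(H)$ in Theorem~\ref{thm:exact} is sharp. The other bound is sharp by the definition of $m_1(3,n)$.

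\subsection{Extremal example 3: a space barrier with four weights}\label{sec:ex3}
Let $0<x\le\frac16$, $k=3x$, $t=1-k$ and $0\le\alpha\le k$. Consider the profile which takes
\[
(\tfrac14,\tfrac14,\tfrac12),\quad(0,\tfrac14,\tfrac34),\quad(0,\tfrac12,\tfrac12)\qquad\text{with probabilities}\qquad t,\quad k-\alpha,\quad\alpha .
\]
The case $\alpha=k$ is a construction of Wang and Zhang \cite{wz}. We have $F(0)=x$, $F(\frac14)=\frac{2-\alpha}3$ and
\[
9D(0)=3-2t^2-2\alpha+3\alpha^2,\qquad 9D(\tfrac14)=5+\phi(\alpha),\qquad D(\tfrac12)\ge(1-x)^2>\tfrac59,
\]
where $\phi(\alpha):=4t\alpha-\alpha^2-2tk$. The number $r$ in \eqref{eq:h} is the smaller root of $\phi$. As $\phi(0)<0$ and $\phi(k),\phi(\frac13)>0$, we have $0<r<\min\{k,\frac13\}$. Taking $\alpha$ slightly above $r$ makes $D(\frac14)>\frac59$, with $D(0)$ as close to $h(x)$ as we like.

We can now check the stated properties of $\mu$. Since $r<\frac13$, we have $\frac{dr}{dk}=\frac{2r+t-k}{2t-r}\le1$, so the derivative of $9h$ with respect to $k$ is at least $4t-2\ge0$. Also $h(\frac16)<\frac5{18}=p(\frac16)$. So $\mu$ is non-decreasing and continuous.

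Let $0<a\le1$ and $c<\mu(a)$. For some $\gamma>0$, one of our three examples has minimum degree at least $(c+\gamma)\binom n2$ and has at most $an$ vertices of degree below $(\frac59+\gamma)\binom n2$. Indeed, take $x$ slightly below $\frac13$ if $\frac13\le a\le\frac59$, and slightly below $\min\{a,\frac23\}$ otherwise. This proves the last sentence of Theorem~\ref{thm:twostep}, and shows that every forcing $g\le\frac59$ satisfies $g\ge\mu$. By Theorem~\ref{thm:main}, therefore, \emph{a continuous non-decreasing $g$ with values in $[\frac13,\frac59]$ is forcing if and only if $g\ge\mu$.}

Finally take $x=0.14$ and $\alpha=0.09$. Then
\[
9D(0)=2.1715>2.1672=9\mu(F(0)),\qquad 9D(\tfrac14)=4.7135>4.6643=9\mu(F(\tfrac14)).
\]
So $\max\{0.24,\mu\}$ violates (S). In particular $\mu$ is not forcing, although the proof of Theorem~\ref{thm:twostep} shows that it is the pointwise infimum of the forcing functions $g\le\frac59$.

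\subsection{Paper organisation}
In Section~\ref{sec:apm} we show that a $3$-graph with no almost-perfect matching gives rise to a profile, and we state three inequalities for profiles. These are the core of the paper and are proved in Section~\ref{sec:profiles}. Section~\ref{sec:abs} contains the absorbing argument and the proofs of Theorems~\ref{thm:main}, \ref{thm:twostep} and~\ref{thm:char}. We prove Theorem~\ref{thm:exact} in Section~\ref{sec:exact} and discuss what remains open in Section~\ref{sec:conc}.

\subsection{Preliminary definitions and notation}
Throughout, $H$ is a $3$-graph on a set $V$ of $n$ vertices, with degree sequence $d_1\le\dots\le d_n$ and $\delta_1(H)=d_1$. The \emph{link} $L(v)$ is the set of pairs which form an edge with $v$. We write $H\setminus U$ for $H[V\setminus U]$. A $3$-set has \emph{type} $ABC$ if it can be written as $\{a,b,c\}$ with $a\in A$, $b\in B$ and $c\in C$, and similarly for pairs. We put $x^+:=\max\{x,0\}$.

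A \emph{fractional matching} gives non-negative weights to the edges, with total at most $1$ at each vertex. A \emph{fractional cover} gives non-negative weights to the vertices, with total at least $1$ on each edge. The \emph{size} of either is its total weight.

\section{The almost-perfect matching}\label{sec:apm}

The use of fractional covers to turn a matching problem into a probabilistic inequality goes back to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{afhrrs}. Approximate covers like the one below appear in a lemma of Cao, Liu and Zhang (see \cite[Lemma 2.1]{gkly}). For us it is essential to retain complementary slackness, which groups the weights into triples.

We use the following theorem of Kahn \cite{kahn}. For every $\eps>0$ there is $\delta>0$ such that, if a $3$-graph has a fractional matching of size $\nu$ in which the edges through any pair of vertices have total weight at most $\delta$, then it has a matching of size at least $(1-\eps)\nu$.

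\begin{lem}\label{lem:profile}
Let $0<\eps\le\xi\le\frac1{10}$ and let $n$ be sufficiently large. Let $U\subseteq V$ with $|U|\le\xi n$, and suppose that every matching in $H\setminus U$ misses more than $\eps n$ vertices of $V\setminus U$. Then there are a weighting $w:V\setminus U\to[0,1]$ and a profile such that
\begin{itemize}
\item[(i)] all but at most $\xi n^3$ edges of $H\setminus U$ have weight at least $1$;
\item[(ii)] $Y$ is a mixture of the weight of a uniformly random vertex of $V\setminus U$ and the constant $1$;
\item[(iii)] for every $y\ge0$ there is $i\in[n]$ with $i\ge(F(y)-2\xi)n$ and $D(y)\ge2d_i/n^2-4\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Put $m=n-|U|$, $\eta=(\eps/20)^2$ and $K=2/(\eps\eta)$. By Kahn's theorem, a fractional matching of $H\setminus U$ with all edge weights at most $K/n^2$ has size at most $m/3-\eps n/6$. By linear programming duality there are vertex weights $w'\ge0$ with
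\[
\sum_v w'(v)+\frac K{n^2}\sum_{S\in E(H\setminus U)}\big(1-w'(S)\big)^+\le\frac m3-\frac{\eps n}6 .
\]
Obtain $H'$ from $H\setminus U$ by deleting the edges $S$ with $w'(S)<1-\eps/4$. There are at most $\eta n^3$ of them. Then $w'+\eps/12$ is a fractional cover of $H'$ of size at most $m/3-\eps n/12$.

Let $w$ be a minimum fractional cover of $H'$; it satisfies (i). Let $x$ be a maximum fractional matching of $H'$, and let $b=m-3\sum_Sx(S)\ge\eps n/4$ be its total deficiency. By complementary slackness, every edge with $x(S)>0$ has $w(S)=1$, and every vertex not saturated by $x$ has weight $0$. In particular at least $\eps n/4$ vertices have weight $0$. For each edge $S$ put mass $x(S)$ on the triple formed by its weights, put a further mass $b/2$ on $(0,0,1)$, and normalise. This is a profile. Before normalising, each vertex contributes mass $1$ to its own weight, and there is an additional mass $b/2$ at $1$. This gives (ii).

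For (iii) we may assume that $y<1$, as otherwise $D(y)=1$. At most $3\sqrt\eta\,n<\eps n/4$ vertices lie in more than $\sqrt\eta\,n^2$ deleted edges. Let $i$ be the number of other vertices of weight at most $y$. Then $i\ge1$, and $i\ge(F(y)-2\xi)n$ by (ii). One of these vertices has degree at least $d_i$ in $H$, and hence at least $d_i-2\xi n^2$ in $H'$. Every pair in its link in $H'$ has weight at least $1-y$, so (iii) follows from (ii).
\end{proof}

The next three lemmas hold for every profile. We use them to verify (S).

\begin{lem}\label{lem:upper}
There is $y\ge0$ with $D(y)\le\sigma(\min\{F(y),\frac23\})$.
\end{lem}

\begin{lem}\label{lem:middle}
Let $\theta\ge0$. If $F(0)<\frac13$ and $D(0)>\max\{\frac13,F(0)+\frac19\}+\theta$, then there is $\ell$ with $F(\ell)\ge\frac13$ and $D(\ell)<\frac49-\theta$.
\end{lem}

\begin{lem}\label{lem:lower}
Let $\ell\ge0$ and $a=\PP(Y<\ell)$. If $a\le\frac29$ and $D(\ell)>\frac59$, then $D(0)\le\mu(a)$.
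\end{lem}

\section{Proofs of Lemmas~\ref{lem:upper}--\ref{lem:lower}}\label{sec:profiles}

\subsection{Pairs of triples}
We use a fractional version of the link graph between two matching edges, which is the main tool of \cite{hps} and \cite{bh}. For triples $e,f$ and $y\ge0$ let
\[
G_y:=\{ij\in[3]\times[3]:\ y+e_i+f_j\ge1\},\qquad c_y:=|G_y| .
\]
The set $G_y$ is closed under increasing $i$ or $j$. If $e$ and $f$ are drawn independently from a profile, then $9D(y)=\EE c_y$.

Call $e$ \emph{wide} if $e_1+e_2>\frac13$. Call $e$ and $f$ \emph{separated} if $e_1+e_2\le f_1$ or $f_1+f_2\le e_1$, that is, if $31$ or $13$ lies in $G_0$. Every triple has $e_1\le\frac13$, $e_2\le\frac12$ and $e_1+e_2\le\frac23$. In particular, two wide triples are never separated.

\begin{prop}\label{prop:pairs}
Let $e$ and $f$ be triples.
\begin{itemize}
\item[(a)] If $c_y\ge4$, then $23,32\in G_y$, and hence $e_1+f_1\le2y$.
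\item[(b)] If $c_0\ge3$, then $e$ and $f$ are separated, or $e=f$ and $e_1=0$. If $c_0\ge4$, then either $e=f=(0,\frac12,\frac12)$ and $c_0=4$, or $e=f=(0,0,1)$ and $c_0=5$.
\item[(c)] Let $y<\frac13$. Then $c_y\le6$. If $c_y=6$ then, after possibly exchanging $e$ and $f$, we have $21\in G_y$, $e_2>\frac13$ and $f_1>\frac16$. In this case both triples are wide and $c_0\le2$, and if also $f_2>\frac13$ then $c_0\le1$.
\end{itemize}
\end{prop}

\begin{proof}
(a) If $23\notin G_y$ then $G_y\subseteq\{31,32,33\}$, and similarly for $32$. Adding the inequalities for $23$ and $32$ gives $e_1+f_1\le2y$.

(b) If $c_0\ge4$, or if $c_0=3$ and the triples are not separated, then $23,32\in G_0$. This forces $e=f=(0,b,1-b)$ for some $b$. For such a pair $c_0=3$ unless $b\in\{0,\frac12\}$.

(c) As $3y+2<3$, one of $13,22,31$ is not in $G_y$. If $22\notin G_y$ then $c_y\le5$. If, say, $13\notin G_y$, then $c_y\le6$, with equality only if $21\in G_y$. In that case $e_2+f_1>\frac23$, so $e_2>\frac13$ and $f_1>\frac16$, and (b) gives $c_0\le2$. Also $e_2>\frac23-f_1\ge f_2$, so $32\notin G_0$. If $f_2>\frac13$ then $f_1+f_2>\frac12\ge e_2$, so $23\notin G_0$ too.
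\end{proof}

\subsection{The three inequalities}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Put $\bar F=\min\{F,\frac23\}$ and let $\ell$ be least with $F(\ell)\ge\frac23$, so that $\ell\le\frac12$. It suffices to show that
\[
I:=\int_0^{1-\ell}\big(\sigma(\bar F(y))-D(y)\big)\,dy\ge0 .
\]
Let $C(z):=\EE(z-Y-Y')^+=\int_0^zF(u)F(z-u)\,du$. By the Cauchy--Schwarz inequality,
\[
\int_0^{1-\ell}(1-D(y))\,dy=C(1)-C(\ell)\ge2\int_0^{1/2}F(u)F(1-u)\,du-\int_0^\ell F(u)^2\,du .
\]
On the other hand,
\[
\int_0^{1-\ell}\big(1-\sigma(\bar F(y))\big)\,dy=\int_0^\ell\big(\tfrac83F(u)-3F(u)^2\big)\,du+\tfrac89\big(\tfrac12-\ell\big).
\]
Put $B(u)=F(u)+F(1-u)-\frac43$. Subtracting, we obtain
\begin{equation}\label{eq:I}
I\ge2\int_0^\ell F(u)B(u)\,du+2\int_\ell^{1/2}\big(F(u)F(1-u)-\tfrac49\big)\,du\ge2\int_0^{1/2}\bar F(u)B(u)\,du,
\end{equation}
where the last step uses $(F(u)-\frac23)(F(1-u)-\frac23)\ge0$ for $\ell\le u\le\frac12$.

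Let $0\le v\le\frac12$. For any triple $e$, the three intervals $[v,1-v]\cap[0,e_i]$ have total length at most $1-2v$. This is clear if at most one entry exceeds $v$, and otherwise it follows from $e_1+e_2+e_3=1$. Taking expectations gives $\int_v^{1-v}(1-F)\le\frac13(1-2v)$, that is, $\int_v^{1/2}B\ge0$. On $[0,\frac12]$, the function $\bar F$ is a non-negative combination of indicator functions of intervals $[v,\frac12]$. So the right-hand side of \eqref{eq:I} is non-negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:middle}]
Put $k=3F(0)<1$ and $X=9D(0)-3$, so that $X>(3k-2)^++9\theta$. Let $\ell$ be least with $F(\ell)\ge\frac13$. Then $0<\ell\le\frac13$ and $\PP(Y<\ell)<\frac13$. Let $\mathcal A$ be the set of wide triples with $e_1=0$. Let $\alpha$, $\beta$ and $\zeta$ be the probabilities of $\mathcal A$, of $(0,0,1)$ and of $(\ell,\ell,1-2\ell)$ respectively. Note that $\alpha+2\beta\le k$. Writing $\Delta=\EE(3-c_0)^+$, Proposition~\ref{prop:pairs}(b) gives
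\begin{equation}\label{eq:delta}
X\le\alpha^2+2\beta^2-\Delta .
\end{equation}

Two copies of $(\ell,\ell,1-2\ell)$ have $c_0\le1$. If $e\in\mathcal A$ and $f\notin\mathcal A\cup\{(0,0,1)\}$, then $c_0\le2$ by Proposition~\ref{prop:pairs}(b). Hence $\Delta\ge2\zeta^2+2\alpha(1-\alpha-\beta)$, and so
\[
X\le2\beta^2-2\zeta^2+\alpha(3\alpha+2\beta-2).
\]
If $\alpha\ge\beta$, this gives $X\le\alpha(3\alpha+4\beta-2)\le(3k-2)^+$, a contradiction. So $\alpha<\beta$. Then $3\alpha+2\beta\le2k<2$, and $X>0$ gives $\zeta<\beta$. If $\ell=\frac13$, we would have $3\PP(Y<\ell)\ge1-\zeta+\beta>1$. Thus $\ell<\frac13$.

We now bound the expectation of
\[
\Psi:=c_\ell-3-\tfrac94(3-c_0)^+ ,
\]
using Proposition~\ref{prop:pairs} throughout.

\smallskip
\textbf{Pairs of wide triples.} Let $\omega_+$ be the probability that $e_2>\frac13$, and let $\omega_-$ be the probability that $e$ is wide and $e_2\le\frac13$.
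\begin{itemize}
\item If $e_2,f_2\le\frac13$, then $23,32\notin G_0$ and $c_\ell\le5$, so $\Psi\le-\frac52$.
\item If exactly one of $e_2,f_2$ exceeds $\frac13$, then $c_0\le2$ and $c_\ell\le6$, so $\Psi\le\frac34$.
\item If $e_2,f_2>\frac13$ and $e,f$ are not both in $\mathcal A$, then $c_0\le2$, and $c_0\le1$ when $c_\ell=6$. So $\Psi\le-\frac14$.
\item If $e,f\in\mathcal A$, then $13,31\notin G_\ell$, so $\Psi\le1$.
\end{itemize}
These pairs therefore contribute at most
\[
-\tfrac52\omega_-^2+\tfrac32\omega_-\omega_+-\tfrac14\omega_+^2+\tfrac54\alpha^2=-\tfrac14(\omega_+-3\omega_-)^2-\tfrac14\omega_-^2+\tfrac54\alpha^2\le\tfrac54\alpha^2 .
\]

\textbf{All other pairs.} Here $c_\ell\le5$. So $\Psi\le2$, and $\Psi\le0$ unless $c_0\ge3$ and $c_\ell\ge4$. Consider a pair with $c_0\ge3$ and $c_\ell\ge4$. If $e=f=(0,b,1-b)$, then $b\le\frac13$, so $22\notin G_\ell$; hence $31\in G_\ell$ and $b\le\ell$. Otherwise the triples are separated, say $e_1+e_2\le f_1$. Then $23\in G_\ell$ gives $e_2\le f_2\le\ell-(f_1-e_2)\le\ell-e_1$. So, up to exchanging $e$ and $f$, one of the following holds:
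\begin{itemize}
\item $e_2,f_2<\ell$;
\item $e=f=(0,\ell,1-\ell)$;
\item $f_2=\ell$ and $e=(0,f_1,1-f_1)$. If $f_1>0$ here, then $13,22\notin G_\ell$ and $\Psi\le1$.
\end{itemize}
Put $\rho=\PP(e_2<\ell)$, $\lambda=\PP(e_1=0,\ e_2=\ell)$ and $\lambda'=\PP(0<e_1<e_2=\ell)$. Splitting the third case into $f_1=0$, $0<f_1<\ell$ and $f_1=\ell$, we see that these pairs contribute at most
\[
2\rho^2+2\lambda^2+4\lambda\beta+2\rho\lambda'+2\lambda\zeta\le\tfrac12(1-\lambda)^2+2\lambda^2+6\lambda\beta .
\]
Here we used $\zeta<\beta$ and $2\rho+\lambda+\lambda'\le3\PP(Y<\ell)<1$.

\smallskip
We have $9D(\ell)-3=\EE\Psi+\frac94\Delta$. By \eqref{eq:delta}, and since $\alpha<\beta$ and $\alpha+2\beta\le k-\lambda$,
\begin{align*}
9D(\ell)-3+\tfrac94X&\le\tfrac12(1-\lambda)^2+2\lambda^2+6\lambda\beta+\tfrac72\alpha^2+\tfrac92\beta^2\\
&\le\tfrac12(1-\lambda)^2+2\lambda^2+3\lambda(k-\lambda)+\tfrac98(k-\lambda)^2 .
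\end{align*}
The last expression is convex in $\lambda\in[0,k]$, so it is at most $\max\{\frac12+\frac98k^2,\ \frac12-k+\frac52k^2\}$. This in turn is at most $1+\frac94(3k-2)^+$: by convexity it is enough to check $k=0,\frac23,1$. As $X>(3k-2)^++9\theta$, we conclude that $9D(\ell)<4-9\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Since $F(\frac13)\ge\frac13>a$, we have $\ell\le\frac13$. Suppose that $\ell<\frac14$, and let $\pi$ and $\pi'$ be the probabilities of the disjoint events $e_2>\frac5{12}$ and $e_1>\frac14$. By Proposition~\ref{prop:pairs}(c), $c_\ell=6$ requires one triple of each kind. Two triples of the first kind have $e_1+f_3<\frac16+\frac7{12}=\frac34$, and symmetrically, so $c_\ell\le4$. Two of the second kind have $c_\ell\le3$ by Proposition~\ref{prop:pairs}(a). Thus $9D(\ell)\le5+2\pi\pi'-\pi^2-2\pi'^2\le5$, a contradiction. Hence $\frac14\le\ell\le\frac13$.

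Call an entry \emph{low} if it is less than $\ell$. We split the triples into four classes: $\mathcal T$ (no low entry), $\mathcal N$ (one low entry, not wide), $\mathcal W$ (one low entry, wide) and $\mathcal R$ (two low entries). Let their probabilities be $\tau,\nu,\alpha,\rho$. Put $k=3a\le\frac23$ and $t=1-k$. Then $\nu=k-\alpha-2\rho$ and $\tau=t+\rho$. We claim the following upper bounds, the second table being for $\ell<\frac13$ only.
\[
\begin{array}{c|cccc}
c_0&\mathcal T&\mathcal N&\mathcal W&\mathcal R\\\hline
\mathcal T&1&3&2&3\\
\mathcal N&3&3&2&3\\
\mathcal W&2&2&4&3\\
\mathcal R&3&3&3&5
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
c_0+c_\ell&\mathcal T&\mathcal N&\mathcal W&\mathcal R\\\hline
\mathcal T&6&7&8&6\\
\mathcal N&7&8&7&8\\
\mathcal W&8&7&8&8\\
\mathcal R&6&8&8&10
\end{array}
\]

Every $f\in\mathcal T$ is wide and has $f_2\le\frac{1-\ell}2$ and $f_3\le1-2\ell\le\frac12$. So $c_0\le1$ on $\mathcal T\times\mathcal T$. If $e\in\mathcal T\cup\mathcal N$ and $f\in\mathcal W$, then $e_1+e_2\ge\ell>f_1$ and $f_1+f_2>\frac13\ge e_1$, so the triples are not separated. The first table now follows from Proposition~\ref{prop:pairs}(b).

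Let $\ell<\frac13$. Two copies of $(0,\frac12,\frac12)$ have $c_\ell=4$. So by Proposition~\ref{prop:pairs}(b) and (c), $c_0+c_\ell\le8$ unless $e=f=(0,0,1)$, in which case the sum is $10$. By (c), $c_\ell\le5$ on $\mathcal N\times\mathcal W$. Now let $f\in\mathcal T$. Then $i3\notin G_\ell$ whenever $e_i$ is low, and $i2\notin G_\ell$ whenever $e_i\le\frac13$. Hence $c_\ell\le3$ if $e\in\mathcal R$, and $c_\ell\le4$ if $e\in\mathcal N$. If $e\in\mathcal T$, then $12,21\notin G_\ell$ and $c_\ell\le5$ by (c). This proves the second table.

As $\alpha\le k\le2t$, the first table gives
\begin{equation}\label{eq:first}
9D(0)\le3-2t^2-2\alpha+3\alpha^2-2\rho(2t-\alpha)\le3-2t^2-2\alpha+3\alpha^2 .
\end{equation}
Note that $3\alpha^2\le2\alpha$ and $9p(a)=4-2t-2t^2$. So $D(0)\le p(a)$ if $t\le\frac12$. If $\ell=\frac13$, then $c_0=0$ on $\mathcal T\times\mathcal T$, and we obtain $9D(0)\le3-3t^2\le9p(a)$.

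We may therefore assume that $k<\frac12<t$ and $\ell<\frac13$. Let $r$ and $\phi$ be as in Section~\ref{sec:ex3}, with $x=a$. If $\alpha\ge\frac13$, then $3\alpha^2-2\alpha\le2\alpha-1\le1-2t$, and \eqref{eq:first} gives $D(0)\le p(a)$. If $r\le\alpha\le\frac13$, then \eqref{eq:first} gives $D(0)\le h(a)$. Finally let $\alpha<r$. By the second table,
\begin{align*}
9D(0)+9D(\ell)&\le8-2\tau^2-4\tau\rho+2\rho^2-2\nu(\tau+\alpha)\\
&=8-2t^2-4\rho(t-\alpha)-2(k-\alpha)(\tau+\alpha)\\
&\le8-2t^2-2(k-\alpha)(t+\alpha).
\end{align*}
The last expression increases with $\alpha$, because $t>k$. At $\alpha=r$ it equals $5+9h(a)+\phi(r)=5+9h(a)$. Since $9D(\ell)>5$, we get $D(0)<h(a)$.
\end{proof}

\section{Absorbing}\label{sec:abs}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}, with the notion of reachability due to Lo and Markstr\"om \cite{lm}. The way we merge closed sets comes from Han's lattice-based method \cite{han}. Proposition~\ref{prop:closed} and Lemma~\ref{lem:absorb} are standard, and the new step is Lemma~\ref{lem:closed}.

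We consider a sequence of $3$-graphs $H$ with $n\to\infty$ and with $\Omega(n^3)$ edges. Implied constants never depend on $n$ or on the vertices in question. A \emph{connector} for vertices $u,v$ is a set $S\subseteq V\setminus\{u,v\}$ such that $H[S\cup\{u\}]$ and $H[S\cup\{v\}]$ both have perfect matchings. We call $u$ and $v$ \emph{reachable} if they have $\Omega(n^{3m-1})$ connectors of size $3m-1$, for some bounded $m$. We can always increase $m$ by adding edges to the connectors. A set is \emph{closed} if every two of its vertices are reachable. Note that $u$ and $v$ are reachable if $|L(u)\cap L(v)|=\Omega(n^2)$. An \emph{absorber} for a $3$-set $T$ is a set $S\subseteq V\setminus T$ such that $H[S]$ and $H[S\cup T]$ both have perfect matchings.

\begin{prop}\label{prop:closed}
\leavevmode
\begin{itemize}
\item[(a)] If $\Omega(n)$ vertices are reachable from both $u$ and $v$, then $u$ and $v$ are reachable. Hence if $B$ is closed and each vertex of $C$ is reachable from $\Omega(n)$ vertices of $B$, then $B\cup C$ is closed.
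\item[(b)] If $B$ is closed and spans $\Omega(n^3)$ edges, and the link of each vertex of $C$ has $\Omega(n^2)$ pairs inside $B$, then $B\cup C$ is closed.
\item[(c)] If $V_1,V_2,V_3$ are closed sets, not necessarily distinct, and there are $\Omega(n^3)$ edges of type $V_1V_2V_3$, then every $3$-set of this type has $\Omega(n^{9m})$ absorbers of size $9m$, for any large enough constant $m$.
\end{itemize}
\end{prop}

\begin{proof}
In each construction the pieces are chosen to be disjoint, which excludes only a proportion $O(1/n)$ of the choices. Each resulting set arises a bounded number of times.

(a) Take a vertex $z$ together with connectors for $u,z$ and for $z,v$. The second statement follows by applying the first twice.

(b) There are $\Omega(n)$ vertices $z\in B$ whose links have $\Omega(n^2)$ pairs inside $B$. Given such a $z$ and $v\in C$, take pairs $ab\in L(v)$ and $a'b'\in L(z)$ inside $B$, together with connectors for $a,a'$ and for $b,b'$. Their union is a connector for $v,z$. Now apply (a).

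(c) For a $3$-set $v_1v_2v_3$ with $v_i\in V_i$, take an edge $u_1u_2u_3$ with $u_i\in V_i$, together with a connector for each pair $u_i,v_i$.
\end{proof}

\begin{lem}\label{lem:absorb}
For all $\beta,\xi>0$ and $m\in\mathbb N$ there is $\eps>0$ such that the following holds for large $n$. Let $\mathcal F$ be a family of $3$-sets, each with at least $\beta n^m$ absorbers of size $m$. Then there is a set $U$ of at most $\xi n$ vertices, avoiding any three prescribed vertices, such that $H[U\cup W]$ has a perfect matching whenever $W\subseteq V\setminus U$ is a (possibly empty) union of at most $2\eps n$ disjoint members of $\mathcal F$.
\end{lem}

\begin{proof}
Let $c>0$ be small. Choose each $m$-set avoiding the prescribed vertices independently with probability $cn^{1-m}$. By the inequalities of Markov and Chernoff, with positive probability we choose at most $4cn$ sets, at most $4mc^2n$ pairs of them intersect, and they include at least $\beta cn/2$ absorbers for each member of $\mathcal F$. Discard the sets which meet another chosen set or have no perfect matching, and let $U$ be the union of the rest. Each member of $\mathcal F$ keeps at least $\beta cn/4$ absorbers. So with $\eps=\beta c/8$ we can give the $3$-sets of $W$ distinct absorbers greedily.
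\end{proof}

\begin{lem}\label{lem:closed}
Let $\gamma>0$ and let $g$ be a continuous non-decreasing function satisfying \textup{(P)}. If $d_i\ge(g(i/n)+\gamma)\binom n2$ for all $i$, then $V$ is closed.
\end{lem}

\begin{proof}
Label the vertices $1,\dots,n$ in order of degree. By (P), $g(1)\ge\frac12$. Let $x_0\in[0,\frac12]$ be least with $p(x_0)\ge1-g(1)$. By (P) and continuity, $g\ge p$ on $[0,x_0]$, and so $g(x_0)+g(1)\ge1$. There are $\Omega(n)$ vertices of degree at least $g(1)\binom n2$, and the link of each shares at least $\gamma\binom n2$ pairs with the link of each vertex in $B_0:=\{i:i>x_0n\}$. So $B_0$ is closed, by Proposition~\ref{prop:closed}(a).

Let $B\supseteq B_0$ be closed and put $A=V\setminus B$. We show that $B$ remains closed when we add either all of $A$ or at least $cn$ vertices of $A$, where $c>0$ depends only on $\gamma$. A bounded number of such steps then proves the lemma.

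Put $\eps=\gamma/100$ and $|A|=xn$, so that $x\le x_0$ and $|A|\le|B|$. Call a vertex \emph{heavy} if its degree is at least $|A||B|+\gamma n^2/3$. Every vertex $i>(x-\eps)n$ has $g(i/n)\ge p(x)-2\eps$ and so is heavy. Thus all vertices of $B_0$ are heavy, as are at least $\min\{|A|,\eps n\}$ vertices of $A$. Call a pair of vertices \emph{mixed} if it forms edges with at least $\eps n$ vertices of $A$ and with at least $\eps n$ vertices of $B$.

Suppose that there are at least $\eps^3n^2$ mixed pairs. Then $\sum_{u\in A,\,z\in B}|L(u)\cap L(z)|\ge\eps^5n^4$. By averaging, at least $\eps^5n/4$ vertices of $A$ are each reachable from at least $\eps^5n/4$ vertices of $B$. We add them using Proposition~\ref{prop:closed}(a).

Otherwise, all but at most $2\eps^2n$ vertices lie in at most $\eps n$ mixed pairs; call these \emph{typical}. If $v$ is typical, the number of pairs in $L(v)$ that meet $A$ is at most
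\[
\sum_{u\in A\setminus\{v\}}\deg(uv)\le\eps n^2+|A|(|B|+\eps n)\le|A||B|+2\eps n^2 .
\]
So the link of a typical heavy vertex has at least $\gamma n^2/4$ pairs inside $B$. In particular $B$ spans $\Omega(n^3)$ edges, and by Proposition~\ref{prop:closed}(b) we may add all typical heavy vertices of $A$. If $|A|\ge\eps n$, there are at least $\eps n/2$ of them. If $|A|<\eps n$, then no pair is mixed, and every vertex is typical and heavy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Necessity was shown in Sections~\ref{sec:ex1} and~\ref{sec:ex2}. Suppose that $g$ satisfies (S) and (P), and that $d_i\ge(g(i/n)+\gamma)\binom n2$ for all $i$. Let $\xi$ be small in terms of $g$ and $\gamma$. By Lemma~\ref{lem:closed} and Proposition~\ref{prop:closed}(c), Lemma~\ref{lem:absorb} applies to the family of all $3$-sets. Let $U$ and $\eps\le\xi$ be given by that lemma. If some matching in $H\setminus U$ misses at most $\eps n$ vertices, then $U$ absorbs them and we are done. Otherwise Lemma~\ref{lem:profile}(iii) and the uniform continuity of $g$ give a profile with $D(y)\ge g(F(y))+\gamma/2$ for all $y\ge0$, contradicting (S).
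\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=\max\{\frac13,\mu\}$. Then (P) holds, since $g(x)\ge p(x)$ for $x\le\frac13$, and $g(1)=\frac59\ge1-p(x)$ for $\frac13\le x\le\frac12$. To check (S), consider a profile. If $F(0)\ge\frac13$, we apply Lemma~\ref{lem:upper}, noting that $\sigma\le g$ on $[\frac13,\frac23]$. So let $F(0)<\frac13$, and suppose that $D(0)>g(F(0))$. We have
\begin{equation}\label{eq:line}
p(x)-\big(x+\tfrac19\big)=2\big(x-\tfrac16\big)\big(\tfrac13-x\big),
\end{equation}
so $g(x)\ge\max\{\frac13,x+\frac19\}$ on $[0,\frac13]$. Lemma~\ref{lem:middle} now gives $\ell$ with $D(\ell)<\frac49\le g(F(\ell))$. Thus $g$ is forcing, by Theorem~\ref{thm:char}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twostep}]
If $a\ge\frac29$, then $\mu(a)>\frac13$ and Theorem~\ref{thm:main} applies. Otherwise choose $a'\in(a,\frac29)$ with $\mu(a')\le\mu(a)+\gamma/2$. Let $g$ equal $\mu(a')$ on $[0,a]$ and $\frac59$ on $[a',1]$, and be linear in between. Then $d_i\ge(g(i/n)+\gamma/2)\binom n2$ for all $i$, so it suffices to show that $g$ is forcing. As $g\ge p$, (P) holds. Given a profile, let $\ell$ be least with $F(\ell)>a'$. Either $D(\ell)\le\frac59=g(F(\ell))$, or Lemma~\ref{lem:lower} gives $D(0)\le\mu(a')\le g(F(0))$. So (S) holds.
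\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

Suppose that there is a sequence of counterexamples $H$ with $n\to\infty$. Call a vertex \emph{big} if its degree is at least $m_1(3,n)$. There are at least $2n/3$ big vertices, and
\begin{equation}\label{eq:mindeg}
\delta_1(H)\ge\big(p(s/n)-o(1)\big)\binom n2\ge\Big(\frac{28}{81}-o(1)\Big)\binom n2>\frac{n^2}6 .
\end{equation}
By passing to a subsequence, we may assume that one of the following holds.
\begin{itemize}
\item[(I)] Some set $Q$ of $2n/3$ vertices spans $o(n^3)$ edges.
\item[(II)] For some set $P$ of $n/3$ vertices, only $o(n^3)$ edges have at least two vertices in $P$.
\item[(III)] Neither (I) nor (II) holds along any subsequence.
\end{itemize}

\subsection{The non-extremal case}
Assume (III). We first show that there is a constant $\xi>0$ with the following property.
\begin{itemize}
\item[($*$)] For each fixed $\eps\in(0,\xi]$, all large $n$ and all $U$ with $|U|\le\xi n$, some matching in $H\setminus U$ misses at most $\eps n$ vertices of $V\setminus U$.
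\end{itemize}
If not, we can apply Lemma~\ref{lem:profile} along a subsequence with $\xi\to0$. The resulting profiles satisfy $D(y)\ge p(s/n)-o(1)$ for all $y$, and $D(y)\ge\frac59-o(1)$ whenever $F(y)>s/n+2\xi$. Hence
\[
D(y)\ge\max\big\{\tfrac{28}{81},\ p(\min\{F(y),\tfrac13\})\big\}-o(1).
\]
If $F(0)$ stayed below a constant less than $\frac13$ along a subsequence, then by \eqref{eq:line} we could apply Lemma~\ref{lem:middle} with a constant $\theta>0$, contradicting this bound. So $F(0)\ge\frac13-o(1)$ and $9D(0)\ge4-o(1)$. Let $\alpha$ and $\beta$ be the probabilities of $(0,\frac12,\frac12)$ and $(0,0,1)$. By Proposition~\ref{prop:pairs}(b), $9D(0)\le3+\alpha^2+2\beta^2$.

Suppose that $F(0)\le\frac13+2\xi$ along a subsequence. Then
\[
1-o(1)\le\alpha^2+2\beta^2\le(\alpha+2\beta)^2-2\beta^2\le1+o(1)-2\beta^2,
\]
so $\beta=o(1)$. By Lemma~\ref{lem:profile}(ii), $o(n)$ vertices have weight $1$ and at least $n/3-o(n)$ have weight $0$. By Lemma~\ref{lem:profile}(i), this gives (II). In the remaining case $9D(0)\ge5-o(1)$, so $\beta=1-o(1)$. Then at least $2n/3-o(n)$ vertices have weight $0$, which gives (I). This proves ($*$).

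The links of two big vertices share at least $(\frac1{18}-o(1))n^2$ pairs. Let $B$ be the set of vertices whose link shares at least $n^2/100$ pairs with each of the links of at least $n/10$ big vertices, and put $A=V\setminus B$. Then $B$ contains all big vertices, so $|A|\le s$. Also $B$ is closed by Proposition~\ref{prop:closed}(a), and it spans $\Omega(n^3)$ edges by (III). For $u,v\in A$ there is a big vertex whose link shares fewer than $n^2/100$ pairs with each of $L(u)$ and $L(v)$. So
\[
|L(u)\cap L(v)|\ge\big(\tfrac13+\tfrac13+\tfrac59-1-o(1)\big)\binom n2-\frac{n^2}{50}=\Omega(n^2),
\]
and $A$ is closed too.

Let $C$ be the set of vertices of $A$ whose link has at least $n^2/100$ pairs inside $B$. If $C=A$ or $|C|\ge n/100$, then $V$ is closed by Proposition~\ref{prop:closed}(b) and (a), and we redefine $A=\emptyset$ and $B=V$. Otherwise $A\setminus C\neq\emptyset$, and the link of each of its vertices has at least $(\frac16-\frac1{100}-\frac1{18})n^2\ge n^2/10$ pairs of type $AB$. Then $|A|\ge n/10$, and there are $\Omega(n^3)$ edges of type $AAB$. In both cases, Proposition~\ref{prop:closed}(c) allows us to apply Lemma~\ref{lem:absorb} to the family of all $3$-sets of type $AAB$ or $BBB$.

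Call an edge \emph{odd} if it meets $A$ in an odd number of vertices. If $|A|$ is odd, then there is an odd edge. Indeed, otherwise $H$ is a subgraph of the parity barrier of Section~\ref{sec:ex2}. Then either $|A|\le j$ and $\delta_1(H)\le(j-1)(n-j)$, or $|A|=n/3$ and no vertex of $B$ is big.

Fix an odd edge $S_0$ if there is one. Apply Lemma~\ref{lem:absorb}, with a constant much smaller than $\xi$, to obtain a set $U$ avoiding $S_0$ and a small constant $\eps$. Greedily choose a matching $M_1$ of $\lceil\eps n\rceil$ edges inside $B$, avoiding $U$ and $S_0$. By ($*$), the vertices outside $U\cup S_0\cup V(M_1)$ span a matching that misses only a set $W_0$ of at most $\eps n$ of them. Put $W=W_0\cup V(M_1)$, and add $S_0$ to $W$ if $|W\cap A|$ is odd. (If there is no odd edge, then $|A|$ is even and $V\setminus W$ is covered by a matching, so $|W\cap A|$ is even already.) Now $3$ divides $|W|$, and $|W\cap A|$ is even and at most $|W\cap B|$. So $W$ splits into at most $2\eps n$ sets of types $AAB$ and $BBB$, which $U$ absorbs. Thus $H$ has a perfect matching, a contradiction.

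\subsection{The extremal cases}
In cases (I) and (II) we have a partition $V=P\,\dot\cup\,Q$ with $|P|=n/3$. We will find a partition of $Q$ into halves $Q_1,Q_2$, and a set $P'$ with $|P\triangle P'|=o(n)$, such that
\begin{itemize}
\item[(a)] all but $o(n^3)$ sets of type $PQ_1Q_2$ are edges;
\item[(b)] there are $\Omega(n^3)$ edges of each of the types $PQ_1Q_1$ and $PQ_2Q_2$;
\item[(c)] every vertex lies in $\Omega(n^2)$ edges that have exactly one vertex in $P'$;
\item[(d)] for some matching $M$ of size $o(n)$, exactly one third of $V\setminus V(M)$ lies in $P'$.
\end{itemize}

This suffices, as follows. By (c), we can extend $M$ greedily, preserving (d), so that it covers $P\triangle P'$ and the $o(n)$ vertices lying in more than $n^2/100$ non-edges of type $PQ_1Q_2$. The numbers of uncovered vertices in $Q_1$ and $Q_2$ then differ by an even number which is $o(n)$, and we equalise them using (b). What remains contains a $3$-partite $3$-graph with classes of equal size $m=n/3-o(n)$ and minimum degree at least $0.9m^2$. By a theorem of Daykin and H\"aggkvist \cite{dh}, minimum degree $\frac34m^2$ already forces a perfect matching in such a $3$-graph when $m$ is large. So $H$ has a perfect matching.

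\smallskip
\textbf{Case (I).} Let $Q_1$ consist of $n/3$ big vertices of $Q$. There are $(\frac59+o(1))\binom n2$ pairs meeting $P$. Summing degrees over $Q_1$, we see that all but $o(n^3)$ of the $3$-sets meeting both $P$ and $Q_1$ are edges. There are only $(\frac13+o(1))\binom n2$ pairs of type $PP$ or $PQ_1$. So summing \eqref{eq:mindeg} over $Q_2$ gives $\Omega(n^3)$ edges of type $PQ_2Q_2$. Thus (a) and (b) hold.

Let $P'$ be the set of vertices whose link has at least $n^2/100$ pairs inside $Q$. Then $|P\triangle P'|=o(n)$. By \eqref{eq:mindeg}, the link of every other vertex has at least $n^2/10$ pairs of type $PQ$, so (c) holds.

Write $|P'|=n/3-b$. If $b\le0$, let $M$ consist of $|b|$ edges with exactly two vertices in $P'$, which we find greedily among those of type $PPQ_1$. If $b>0$, we need $b$ disjoint edges in $H':=H\setminus P'$. A big vertex lies in fewer than $\binom{2n/3}2$ non-edges. So each of the at least $n/3$ big vertices of $H'$ has degree in $H'$ greater than
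\[
\binom{2n/3+b-1}2-\binom{2n/3}2\ge\frac{2n}3(b-1).
\]
Hence $H'$ has more than $\frac2{27}(b-1)n^2$ edges. Its maximum degree is at most $(\frac1{100}+o(1))n^2$, so no $3(b-1)$ vertices meet all its edges. A maximal matching in $H'$ therefore has at least $b$ edges, giving (d).

\smallskip
\textbf{Case (II).} All but $o(n)$ vertices of $P$ have degree at most $(\frac49+o(1))\binom n2$. So $s=n/3-o(n)$, and \eqref{eq:mindeg} gives $\delta_1(H)\ge(\frac49-o(1))\binom n2$. It follows that all but $o(n^3)$ sets of type $PQQ$ are edges, so (a) and (b) hold for any choice of halves. Since $Q$ contains at least $n/3$ big vertices and there are only $(\frac49+o(1))\binom n2$ pairs of type $PQ$, the set $Q$ spans $\Omega(n^3)$ edges.

Let $P'$ be the set of vertices whose link has fewer than $n^2/100$ pairs of type $PQ$. Then $|P\triangle P'|=o(n)$. The link of each vertex of $P'$ has at least $n^2/10$ pairs inside $Q$, so (c) holds.

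Write $|P'|=n/3+b$. If $b>0$, then $P'$ contains at least $b$ big vertices, and the link of each has at least $(\frac1{18}-\frac1{100}-o(1))n^2$ pairs inside $P$. So we can greedily choose $\lceil b/2\rceil$ disjoint edges inside $P'$. Whatever the sign of $b$, at most one third of the uncovered vertices now lie in $P'$. Adding $o(n)$ edges inside $Q\setminus P'$ gives (d). This completes the proof of Theorem~\ref{thm:exact}. \qed

\section{Concluding discussion and remarks}\label{sec:conc}

\subsection{Sequences starting below $1/3$}
Theorem~\ref{thm:char} applies to all continuous degree conditions, but (S) ranges over infinitely many profiles. We have made it explicit only in the settings of Theorems~\ref{thm:main} and~\ref{thm:twostep}. In particular, we do not know the least $c$ for which $\max\{c,\mu\}$ is forcing. Our results give $0.24\le c\le\frac13$.

\subsection{Exact results and higher uniformity}
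We have not determined the exact form of Theorem~\ref{thm:twostep} for $a$ outside $[\frac29,\frac13]$. It would also be interesting to find the analogue of $\mu$ for $k$-graphs with $k\ge4$. The passage from fractional covers to profiles does not depend on the uniformity, but the inequalities of Section~\ref{sec:profiles} do.

\end{document}
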